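\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}{Claim}[Theorem]
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\ov}{\overline}
\newcommand{\adeg}{\mathop{\widehat{\mathrm{deg}}}\nolimits}
\newcommand{\cvol}{\widehat{\operatorname{vol}}_{\chi}}
\newcommand{\mumax}{\hat{\mu}_{\max}}
\newcommand{\mumin}{\hat{\mu}_{\min}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\zeros}{\operatorname{div}}

\begin{document}

\title{Existence and continuity of arithmetic $\chi$-volumes}
\author{Claude}
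\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the upper limit defining the arithmetic $\chi$-volume, or sectional capacity, of an adelic invertible sheaf is always a limit. For a big sheaf it is given by the integral of the concave transform of Boucksom and Chen, and it varies continuously on the big cone. The base may be a number field or any proper adelic curve of characteristic zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $K$ be a number field or, more generally, the field underlying a proper adelic curve of characteristic zero. Let $X$ be a normal and geometrically integral projective variety over $K$ of dimension $d\geq 1$. For an adelic invertible sheaf $\ov L$ on $X$, we write $H^0(\ov L)$ for the space of global sections with its supremum norms. The $\chi$-volume of $\ov L$ is
\[
\cvol(\ov L):=\limsup_{m\to\infty}\frac{\adeg H^0(m\ov L)}{m^{d+1}/(d+1)!}.
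\]
Over a number field it is, up to normalization, minus the logarithm of the sectional capacity \cite{Chin,RLV}. We ask whether this upper limit is a limit, what its value is, and whether it is continuous in $\ov L$.

For the arithmetic volume, which counts small sections, the answers are known \cite{MoCont,MoExt,Chen,BC,CM}. When $L$ is big, the slopes of $H^0(m\ov L)$, divided by $m$, equidistribute according to a measure $\lambda_{\ov L}$. This is the image of the Lebesgue measure on the Okounkov body $\Delta(L)$ under the concave transform $G_{\ov L}$ of Boucksom and Chen. However, weak convergence does not control the mean. A single slope of size $-m^{d+1}$ leaves no trace in $\lambda_{\ov L}$, but it changes the $\chi$-volume.

Earlier work excludes this by a bound $\mumin(H^0(m\ov L))\geq -Cm$, which holds if the section ring is finitely generated. The limit exists for ample $L$ by Rumely, Lau and Varley \cite{RLV}, and for finitely generated series by \cite{BC}. Over adelic curves, Luo \cite{Luo1,Luo2} treats sheaves satisfying such a bound and obtains continuity on the semiample cone. Yuan \cite{YuanII} conjectured that, for every big $L$, the $\chi$-volume is the integral of another transform on $\Delta(L)$, the sum of the local Chebyshev transforms. Ye \cite{Ye} has recently disproved this, already on curves. (In \cite{YuanII} the existence of the limit is attributed to \cite{Chen}, but that paper concerns truncated polygons and the arithmetic volume.)

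Our main result is that the limit always exists, and that the formula sought by Yuan is true for the transform $G_{\ov L}$.

\begin{Main}\label{thm:A}
Let $\ov L$ be an adelic invertible sheaf on $X$.
\begin{enumerate}
\item If $L$ is big, then $G_{\ov L}$ is integrable and
\[
\lim_{m\to\infty}\frac{\adeg H^0(m\ov L)}{m^{d+1}}=\int_{\Delta(L)}G_{\ov L}(x)\,dx .
\]
\item More generally, assume that $H^0(X,mL)\neq0$ for $m\gg1$, and let $\kappa$ be the Iitaka dimension of $L$. Then $\int|x|\,d\lambda_{\ov L}<\infty$ and
\[
\lim_{m\to\infty}\frac{\adeg H^0(m\ov L)}{m^{\kappa+1}}=\int_{\RR}x\,d\lambda_{\ov L}(x).
\]
\end{enumerate}
In particular, $\cvol(\ov L)$ is a finite limit for every $\ov L$, and it is zero if $L$ is not big.
\end{Main}

Thus $\cvol$ is homogeneous of degree $d+1$, and so it is defined for adelic $\QQ$-invertible sheaves.

\begin{Main}\label{thm:B}
\begin{enumerate}
\item Let $\ov L_1,\ldots,\ov L_r$ be adelic invertible sheaves on $X$, and let $\mathcal B\subseteq\RR^r$ be the open cone of those $a$ for which $\sum a_iL_i$ is big. The function $a\mapsto\cvol(\sum a_i\ov L_i)$ on $\mathcal B\cap\QQ^r$ has a continuous extension to $\mathcal B$, which is locally H\"older of exponent $1/2$.
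\item Let $L$ be nef and big. Assume that there is $\ov A$, with $A$ ample, such that the metrics of $n\ov L+\ov A$ are semipositive for all $n\geq0$. Then $\cvol(\ov L)=(\ov L^{d+1})$.
\end{enumerate}
\end{Main}

Part (2) extends the Hilbert--Samuel formulas of \cite{CMHS} and \cite{Luo2} from ample and semiample sheaves to nef and big ones. The next theorem shows that Theorem~\ref{thm:A} cannot be reached through a linear bound for the minimal slope, and that bigness is needed in Theorem~\ref{thm:B}.

\begin{Main}\label{thm:C}
Let $E$ be an elliptic curve of positive rank over a number field.
\begin{enumerate}
\item There is $\ov L$ on a ruled surface over $E$, with $L$ nef and big, such that $\mumin(H^0(m\ov L))\leq-cm^2$ for some $c>0$ and all $m\gg1$. Moreover, $G_{\ov L}$ is not square integrable.
\item There are $\ov P$ and $\ov A$ on $E$ with $\cvol(\ov P)=0$ and $\limsup_{\epsilon\downarrow0}\cvol(\ov P+\epsilon\ov A)<0$.
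\end{enumerate}
\end{Main}

Over number fields, continuity of the $\chi$-volume on the whole arithmetic Picard group is asserted in \cite{Ikoma}, as a consequence of estimates for successive minima. By (2), this cannot hold in that generality for the function defined above, and we do not use it. The source of both examples is the quadratic growth of the N\'eron--Tate height, as in \cite{Ye}.

The proof of Theorem~\ref{thm:A} has two ingredients. The first is an estimate saying that the very negative slopes of $H^0(\ov L)$ are controlled by those of $H^0(\ov L+\ov M)$ when $M$ is effective. It rests on slicing along a divisor, the technique of Yuan \cite{YuanBig} and Moriwaki \cite[Theorem~3.1]{MoCont}, in the multi-indexed form of \cite{MoExt}. Those papers apply it to small sections. The second is the subadditivity theorem of Demailly, Ein and Lazarsfeld \cite{DEL}. It shows that, after multiplication by a small power of a fixed section, all sections of all multiples of $L$ lie in one finitely generated algebra. Characteristic zero is needed here, and we do not treat positive characteristic.

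Section~1 contains the estimate and Section~2 the finite generation statement. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections~3, 4 and 5 respectively.

\subsection*{Conventions and terminology}
Our reference for adelic curves is \cite{CM}. Tensor products of invertible sheaves are written additively.

\medskip\noindent{\bf 1.}
The field $K$ has characteristic zero and carries absolute values $|\cdot|_\omega$ indexed by a measure space $(\Omega,\nu)$, with $\int\log|c|_\omega\,d\nu=0$ for $c\in K^\times$. The archimedean ones induce the usual absolute value on $\QQ$, and they form a set $\Omega_\infty$ of finite measure. As usual, $K$ is countable or the $\sigma$-algebra is discrete. For a number field we take $\nu(v)=[K_v:\QQ_v]/[K:\QQ]$. The letter $g$ denotes a non-negative integrable function on $\Omega$ and $C$ a positive constant. Both may be enlarged from line to line.

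\medskip\noindent{\bf 2.}
Adelic vector bundles are ultrametric at the non-archimedean places. Subspaces and quotients carry the induced norms. If $E$ has rank $\rho$ and $0\neq\eta\in\det E$, then
\[
\adeg E=-\int\log\|\eta\|_\omega\,d\nu,\qquad
\|\eta\|_\omega=\inf_{\eta=x_1\wedge\cdots\wedge x_\rho}\prod\|x_i\|_\omega .
\]
We write $\mumax(E)$ for the supremum of $\adeg F/\rk F$ over non-zero subspaces, and $\mumin(E)$ for the infimum over non-zero quotients. Let $h$ be an integrable function on $\Omega$. We use the following facts.
\begin{enumerate}
\item[(a)] For a filtration $0=E_0\subseteq\cdots\subseteq E_N=E$, we have
$|\adeg E-\sum\adeg(E_i/E_{i-1})|\leq c_0\rho\log\rho$, where $c_0$ depends only on the adelic curve.
\item[(b)] If $E\to E'$ is a linear bijection of norm $\leq e^{h(\omega)}$ at each $\omega$, then $\adeg E\leq\adeg E'+\rho\int h$.
\item[(c)] If $E$ is spanned by vectors $x$ with $\int\log\|x\|_\omega\leq T$, then $\mumin(E)\geq-T$.
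\item[(d)] If $E'\subseteq E$ is the common kernel of $K$-linear forms of norm $\leq e^{h(\omega)}$ at each $\omega$, then $\mumax(E/E')\leq\int h+\nu(\Omega_\infty)\log\rho$.
\end{enumerate}
For (a), see \cite[\S4.3]{CM}. Facts (b) and (c) follow from the definition. For (d), given $F\subseteq E/E'$, choose $\rk F$ of the forms which are independent on $F$, expand their determinant, and use the product formula.

\medskip\noindent{\bf 3.}
For $t\in\RR$ we set
\[
\adeg_t(E)=\sup_{F\subseteq E}\big(\adeg F-t\rk(E/F)\big),\qquad
\tau_t(E)=\sup_{F\subseteq E}\big(-\adeg(E/F)-t\rk(E/F)\big).
\]
Both are non-increasing and $\rho$-Lipschitz in $t$, and $\adeg_t(E)\geq\adeg E$. If $\hat\mu_i$ are the slopes of $E$, they equal $\sum\max\{\hat\mu_i,-t\}$ and $\sum\max\{-\hat\mu_i-t,0\}$ up to $O(\rho\log\rho)$. By (a),
\begin{equation}\tag{CT.1}\label{ct1}
|\adeg_t(E)-\adeg E-\tau_t(E)|\leq c_0\rho\log\rho .
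\end{equation}
In the situation of (b), applying (b) to all quotients gives
\begin{equation}\tag{CT.2}\label{ct2}
\tau_{t+\int h}(E')\leq\tau_t(E).
\end{equation}

\medskip\noindent{\bf 4.}
An adelic invertible sheaf is an invertible sheaf with a dominated and measurable family of continuous metrics \cite[\S\S6.1--6.2]{CM}. These are stable under sums, differences and pull-backs, and $H^0(\ov L)$ is an adelic vector bundle. Two adelic metrics on the same sheaf differ by a factor at most $e^{g(\omega)}$. If $w_1,\ldots,w_N$ generate $L$, the metric with $\max|w_j|=1$ is adelic. In particular, every invertible sheaf has an adelic metric.

\medskip\noindent{\bf 5.}
Let $\ov L$ and $\kappa$ be as in Theorem~\ref{thm:A}\,(2), and let $V_m=H^0(m\ov L)$. We use the following theorem of Chen, Boucksom--Chen and Chen--Moriwaki (\cite{Chen}, \cite[Theorem~A]{BC}, \cite[\S\S6.3--6.4]{CM}). The measures $m^{-\kappa}\sum_i\delta_{\hat\mu_i(V_m)/m}$ converge weakly to a measure $\lambda_{\ov L}$ on $\RR$. Its mass is $\lim m^{-\kappa}\rk V_m$, its support is bounded above, and
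\begin{equation}\tag{CT.3}\label{ct3}
\lim_{m\to\infty}\frac{\adeg_{tm}(V_m)}{m^{\kappa+1}}=\int\max\{x,-t\}\,d\lambda_{\ov L}(x)\qquad(t\in\RR).
\end{equation}
If $L$ is big, then $\lambda_{\ov L}$ is the image of the Lebesgue measure on $\Delta(L)$ under $G_{\ov L}$. If $\kappa<d$, the theorem is applied to $\bigoplus V_m$ regarded as a graded linear series containing an ample series on a variety of dimension $\kappa$; see Step~3 in Section~3.

\section{A multi-indexed estimate for negative slopes}

\subsection{Statement}
In this section $X$ is smooth. We fix adelic invertible sheaves $\ov L_1,\ldots,\ov L_r$, and for $a\in\ZZ^r$ we write
\[
|a|=\sum|a_i|,\qquad a\cdot\ov L=\sum a_i\ov L_i,\qquad V(a)=H^0(a\cdot\ov L),\qquad h(a)=\rk V(a).
\]
We also fix $e_1,\ldots,e_l\in\ZZ^r$ and non-zero sections $u_j\in V(e_j)$. Below,
\[
a\in\ZZ^r,\qquad k\in\ZZ_{\geq0}^l,\qquad n\geq\max\{2,|a|+|k|\}
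\]
are arbitrary, and we put $b=a+\sum k_je_j$ and $u^k=\prod u_j^{k_j}$. Thus $u^kV(a)\subseteq V(b)$, and $h(b)\leq Cn^d$. All $C$ and $g$ depend only on the fixed data.

\begin{Theorem}\label{thm:est}
There is a constant $C$ with the following properties.
\begin{enumerate}
\item $\mumax(V(a))\leq Cn$ and $\adeg V(a)\geq-Cn^{d+1}$.
\item Let $t,T\geq0$. If $u^kV(a)\subseteq W\subseteq V(b)$ for a subspace $W$ with $\mumin(W)\geq-T$, then
\[
\tau_{t+Cn}(V(a))\leq\adeg_t(V(b))-\adeg_T(V(b))+(t+Cn)(h(b)-h(a))+Cn^d\log n .
\]
\item For all $t\geq0$,
\[
\tau_{t+Cn}(V(a))\leq\tau_t(V(b))+(t+Cn)(h(b)-h(a))+Cn^d\log n .
\]
\end{enumerate}
\end{Theorem}

We first need two estimates which hold uniformly in $\omega$.

\subsection{Division by a section}
Let $Y$ be an integral projective $K$-scheme and $\pi:Y\to\PP^e$ a finite surjective morphism of degree $N$. We give $\OO(1)$ the metric with $\max|x_i|=1$, and $H=\pi^*\OO(1)$ the pulled-back metric. The section ring of $H$ is finite over the normal ring $K[x_0,\ldots,x_e]$. Hence the characteristic polynomial
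\[
Z^N+c_1(s)Z^{N-1}+\cdots+c_N(s)
\]
of $s\in H^0(Y,mH)$ has as its coefficients forms $c_i(s)$ of degree $mi$. They depend polynomially on $s$, so they are also defined for $s\in H^0(Y,mH)\otimes K_\omega$.

\begin{Lemma}\label{lem:char}
Put $\rho_\omega(s)=\max_i\|c_i(s)\|_\omega^{1/i}$. Then $\|s\|_\omega=\rho_\omega(s)$ for $\omega\notin\Omega_\infty$, and $N^{-1}\rho_\omega(s)\leq\|s\|_\omega\leq2\rho_\omega(s)$ for $\omega\in\Omega_\infty$.
\end{Lemma}

\begin{proof}
At each point of $Y_\omega^{\rm an}$ the value of $s$ is a root of its characteristic polynomial. This gives the upper bounds for $\|s\|_\omega$. Over the Zariski open set where $\pi$ is flat, $\pm c_i(s)$ is the $i$-th elementary symmetric function of the values of $s$ on the geometric fibre. The analytification of this open set is dense, so the lower bounds follow.
\end{proof}

We now choose a very ample $H$ on $X$ such that all $H\pm L_i$ are globally generated.

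\begin{Lemma}\label{lem:div}
There is $g$ such that, for all $\omega$ and $s\in V(a)\otimes K_\omega$,
\[
e^{-ng(\omega)}\|s\|_\omega\leq\|u^ks\|_\omega\leq e^{|k|g(\omega)}\|s\|_\omega .
\]
\end{Lemma}

\begin{proof}
The second inequality is submultiplicativity. For the first, choose a finite morphism $\pi:X\to\PP^d$ with $\pi^*\OO(1)=H$, and metrize $H$ as above.

\begin{Claim}
Let $f\in K[x_0,\ldots,x_d]$ be a non-zero form. There is $g$ such that $\|s\|_\omega\leq e^{(m+j)g(\omega)}\|f^js\|_\omega$ for all $m,j\geq0$ and $s\in H^0(X,mH)\otimes K_\omega$.
\end{Claim}

\begin{proof}
We have $c_i(f^js)=f^{ij}c_i(s)$. Let $\gamma$ be a non-zero coefficient of $f$. For $\omega\notin\Omega_\infty$, Gauss's lemma and Lemma~\ref{lem:char} give $\|f^js\|_\omega\geq|\gamma|_\omega^j\|s\|_\omega$. For $\omega\in\Omega_\infty$, the Mahler measure $M$ is multiplicative and satisfies $M(P)\leq\|P\|_\omega\leq2^{(d+1)\deg P}M(P)$ for every form $P$. So Lemma~\ref{lem:char} gives
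\[
\|s\|_\omega\leq2N\cdot2^{(d+1)(m+j\deg f)}|\gamma|_\omega^{-j}\|f^js\|_\omega .
\]
The claim follows, since $\nu(\Omega_\infty)<\infty$ and $\log|\gamma|_\omega$ is integrable.
\end{proof}

The product $u_1\cdots u_l$ divides a non-zero section $z$ of a multiple of $H$, and $z$ divides the non-zero form $f=c_N(z)$. Thus $f=u_ju_j'$ for suitable sections $u_j'$, and $f^{|k|}=u^k\prod u_j'^{\,k_j}$.

Fix finitely many sections generating each $H\pm L_i$. The maximum of their absolute values is everywhere at least $e^{-g(\omega)}$. The sheaf $|a|H-a\cdot L$ is a sum of $|a|$ sheaves $H\pm L_i$. Hence $\|s\|_\omega\leq e^{ng(\omega)}\|ws\|_\omega$ for some section $w$ of it which is a product of $|a|$ of the fixed sections. By the claim and submultiplicativity,
\[
\|ws\|_\omega\leq e^{ng(\omega)}\|f^{|k|}ws\|_\omega\leq e^{2ng(\omega)}\|u^ks\|_\omega ,
\]
after enlarging $g$.
\end{proof}

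\subsection{Slopes of cokernels}

\begin{Lemma}\label{lem:forms}
Let $Y\subseteq X$ be an integral closed subscheme. There is $g$ such that $\{s\in V(a)\mid s|_Y=0\}$ is the common kernel of linear forms on $V(a)$ of norm $\leq e^{ng(\omega)}$.
\end{Lemma}

\begin{proof}
Fix one section of each $H\pm L_i$ which is non-zero on $Y$. A product of $|a|$ of them gives a section $w$ of $|a|H-a\cdot L$. Choose a finite surjective morphism $\pi:Y\to\PP^e$ with $\pi^*\OO(1)=H|_Y$. Choose $n_0$ and $z_1,\ldots,z_N\in H^0(Y,n_0H)$ such that the $z_j/x_0^{n_0}$ form a basis of $K(Y)$ over $K(\PP^e)$. The trace pairing is non-degenerate, so $s|_Y=0$ if and only if all the forms $c_1(z_j\,(ws)|_Y)$ vanish. The coefficients of these forms are linear in $s$. They are bounded by $e^{ng(\omega)}\|s\|_\omega$, by Lemma~\ref{lem:char} and Cauchy's inequality.
\end{proof}

\begin{Lemma}\label{lem:coker}
We have $\mumax(V(b)/u^kV(a))\leq Cn$.
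\end{Lemma}

\begin{proof}
Write $\zeros(u^k)=Y_1+\cdots+Y_N$, where the $Y_i$ are prime divisors, possibly repeated. They belong to a fixed finite set, and $N\leq Cn$. Give the sheaves $\OO(Y_i)$ adelic metrics and add them to the fixed data, together with their canonical sections $y_i$. Put
\[
M_i=a\cdot L+Y_1+\cdots+Y_i,\qquad E_i=y_{i+1}\cdots y_N\,H^0(X,M_i)\subseteq V(b).
\]
Then $E_0=u^kV(a)$ and $E_N=V(b)$. The two metrics on $M_N\simeq b\cdot L$ differ by a factor at most $e^{ng}$. So, by Lemma~\ref{lem:div}, the bijection $E_i\to H^0(\ov M_i)$ has norm $\leq e^{ng}$. It maps $E_{i-1}$ onto the space of sections vanishing on $Y_i$. Lemma~\ref{lem:forms} and (d) now give $\mumax(E_i/E_{i-1})\leq Cn$.

A subspace $F\subseteq E_N/E_0$ has an induced filtration, whose graded pieces inject into the $E_i/E_{i-1}$ with norm $\leq1$. By (a) and (b), $\adeg F\leq(Cn+c_0\log\rk F)\rk F$. Since $\rk F\leq Cn^d$, the lemma follows.
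\end{proof}

\subsection{The proof of Theorem~\ref{thm:est}}
(1) The first bound is Lemma~\ref{lem:forms} for $Y=X$, together with (d). For the second, add $\ov H$ and non-zero sections of the $H\pm L_i$ to the fixed data. A product $w$ of $|a|$ of these sections maps $V(a)$ into $U=H^0(|a|\ov H)$. The section ring of $H$ is finitely generated, so $\adeg U\geq-Cn^{d+1}$ by (c). Lemma~\ref{lem:coker} and (a) give $\adeg(wV(a))\geq-Cn^{d+1}$. We conclude by Lemma~\ref{lem:div} and (b).

\medskip
(2) Put $U=V(b)$, $V=u^kV(a)$ and $\delta=h(b)-h(a)$. Let $\varepsilon$ denote a constant multiple of $n^d\log n$, the constant being independent of $t$, $T$ and $W$.

Take any subspace $F\subseteq U$ and put $F'=F+W$. The natural bijection $W/(W\cap F)\to F'/F$ has norm $\leq1$, so $\adeg(F'/F)\geq-T\rk(F'/F)$. Since $T\geq0$, (a) gives
\[
\adeg F-T\rk(U/F)\leq\adeg F-T\rk(F'/F)\leq\adeg F'+\varepsilon .
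\]
On the other hand, $F'$ contains $V$, and $F'/V$ is a subspace of $U/V$. So $\adeg F'\leq\adeg V+Cn\delta+\varepsilon$ by Lemma~\ref{lem:coker} and (a). Taking the supremum over $F$, we get
\[
\adeg_T(U)\leq\adeg V+Cn\delta+\varepsilon .
\]
By definition, $\adeg_t(V)\leq\adeg_t(U)+t\delta$. With \eqref{ct1}, these two inequalities yield
\[
\tau_t(V)\leq\adeg_t(U)-\adeg_T(U)+(t+Cn)\delta+\varepsilon .
\]
Finally, $\tau_{t+Cn}(V(a))\leq\tau_t(V)$ by Lemma~\ref{lem:div} and \eqref{ct2}.

\medskip
(3) Apply (2) with $W=V(b)$ and $T$ large, which is allowed by (c). Then use $\adeg_T(V(b))\geq\adeg V(b)$ and \eqref{ct1}. \qed

\section{Approximation of the section ring}

The following statement is purely geometric. Its proof uses multiplier ideals in the same way as the proof of Fujita's approximation theorem in \cite{DEL}.

\begin{Theorem}\label{thm:fg}
Assume that $X$ is smooth and $L$ is big, and let $R=\bigoplus_{m\geq0}H^0(X,mL)$. There are $q\geq1$ and a non-zero $u\in R_q$ with the following property. For every $p\geq1$, there is a finitely generated graded subalgebra $A\subseteq R$ such that
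\[
u^{\lfloor m/p\rfloor}R_m\subseteq A\qquad\text{for all }m\geq0 .
\]
\end{Theorem}

\begin{proof}
Let $\JJ_m=\JJ(\|mL\|)$ be the asymptotic multiplier ideals. We use three facts from \cite{DEL} and \cite[\S\S11.1--11.2]{Laz}.
\begin{enumerate}
\item[(i)] $R_m=H^0(X,\OO(mL)\otimes\JJ_m)$, and $\JJ_{m+1}\subseteq\JJ_m$.
\item[(ii)] $\JJ_{kp}\subseteq\JJ_p^k$.
\item[(iii)] If $B$ is very ample, then $\OO(pL+K_X+(d+1)B)\otimes\JJ_p$ is globally generated for all $p\geq1$.
\end{enumerate}
They hold over $K$, because multiplier ideals commute with extension of the ground field. Choose $B$ such that $N=K_X+(d+1)B$ has a non-zero section $v$. Since $L$ is big, some $qL-N$ has a non-zero section $w$. We set $u=vw$.

Fix $p$. Let $\mu:X'\to X$ be a log resolution of $\JJ_p$, with $\JJ_p\OO_{X'}=\OO(-F)$. By (iii), $M=\mu^*(pL+N)-F$ is globally generated. For $0\leq j<p$ and $k\geq0$, put
\[
W_{j,k}=H^0(X',kM+j\mu^*L)\subseteq H^0(X,(kp+j)L+kN).
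\]
By (i) and (ii), $v^kR_{kp+j}\subseteq W_{j,k}$. Hence
\[
u^kR_{kp+j}\subseteq w^kW_{j,k}\subseteq R_{k(p+q)+j}.
\]
Apply Serre's finiteness theorem to the direct image of $j\mu^*L$ under the morphism defined by $M$. It shows that $\bigoplus_{k\geq0}W_{j,k}$ is a finitely generated module over the symmetric algebra of $H^0(X',M)$. We take for $A$ the algebra generated by $wH^0(X',M)$ and by the elements $w^kz$, where $z\in W_{j,k}$ runs through finite sets of homogeneous generators of these $p$ modules. Then $A$ contains every $w^kW_{j,k}$.
\end{proof}

\section{Existence of the $\chi$-volume}

In this section we prove Theorem~\ref{thm:A}. Part (1) is the case $\kappa=d$ of (2). The final assertion follows by applying (2) to $e\ov L$, where $e$ is the greatest common divisor of the $m\geq1$ with $H^0(X,mL)\neq0$; if there is no such $m$, it is trivial. So let $\ov L$ and $\kappa$ be as in (2), and put
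\[
V_m=H^0(m\ov L),\qquad I_t=\int\max\{x,-t\}\,d\lambda_{\ov L},\qquad I=\inf_tI_t=\int x\,d\lambda_{\ov L}\in[-\infty,\infty).
\]
Since $X$ is normal, replacing it by a normal birational model mapping to it changes neither $V_m$ nor its norms. The main point is the following uniform integrability of the slopes.

\begin{Theorem}\label{thm:UI}
Let $\tau(t)=\limsup_{m\to\infty}m^{-\kappa-1}\tau_{tm}(V_m)$. Then $\lim_{t\to\infty}\tau(t)=0$.
\end{Theorem}

We first deduce Theorem~\ref{thm:A} from this, and then prove it for big and for arbitrary $L$.

\medskip
{\bf Step 1}: \emph{Theorem~\ref{thm:UI} implies Theorem~\ref{thm:A}.}
By \eqref{ct1} and \eqref{ct3}, for every $t$,
\[
I_t-\tau(t)\leq\liminf_{m\to\infty}\frac{\adeg V_m}{m^{\kappa+1}}\leq\limsup_{m\to\infty}\frac{\adeg V_m}{m^{\kappa+1}}\leq I .
\]
The left side is finite for large $t$, so $I>-\infty$. Now let $t\to\infty$.

\medskip
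{\bf Step 2}: \emph{Theorem~\ref{thm:UI} holds if $L$ is big.}
We may assume that $X$ is smooth. By Theorem~\ref{thm:est}\,(1) and \eqref{ct3}, the numbers $I_t$ are bounded below, so $I$ is finite.

Let $q$ and $u$ be as in Theorem~\ref{thm:fg}. We use Theorem~\ref{thm:est} for the single sheaf $\ov L$ and the single section $u$. Its constant is therefore independent of the integer $p$ which we now fix. Let $A$ be the algebra given by Theorem~\ref{thm:fg} for this $p$. Each $A_{m'}$ is spanned by monomials in finitely many generators. So, by (c), there is $T_p\geq0$ with $\mumin(A_{m'})\geq-T_pm'$ for all $m'$.

Put $k=\lfloor m/p\rfloor$, $m'=m+qk$ and $\theta=1+q/p$, so that $m'/m\to\theta$. We apply Theorem~\ref{thm:est}\,(2) with $a=m$, $b=m'$, $n=2m$, $W=A_{m'}$ and $T=T_pm'$. For $t\geq0$ it gives
\[
\tau_{(t+C)m}(V_m)\leq\adeg_{tm}(V_{m'})-\adeg_{T_pm'}(V_{m'})+(t+C)m(\rk V_{m'}-\rk V_m)+O(m^d\log m).
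\]
Divide by $m^{d+1}$ and let $m\to\infty$. By \eqref{ct3} and the Lipschitz property of $\adeg_t$,
\[
\tau(t+C)\leq\theta^{d+1}(I_{t/\theta}-I_{T_p})+(t+C)(\theta^d-1)\frac{\vol(L)}{d!}.
\]
We have $I_{T_p}\geq I$, so we may replace $I_{T_p}$ by $I$. After this, the right side depends on $p$ only through $\theta$. Letting $p\to\infty$ with $t$ fixed, we obtain
\[
\tau(t+C)\leq I_t-I ,
\]
which tends to $0$ as $t\to\infty$.

\medskip
{\bf Step 3}: \emph{Theorem~\ref{thm:UI} holds in general.}
Let $F\subseteq K(X)$ be the field generated by the ratios of elements of the same $V_m$. It has transcendence degree $\kappa$, and $K$ is algebraically closed in it. Choose non-zero $s_0\in V_{m_0}$ and $s_1\in V_{m_0+1}$, and consider the rational section $\sigma=s_1/s_0$ of $L$. For $s\in V_m$ we have $s/\sigma^m=ss_0^m/s_1^m\in F$. If $\kappa=0$, then $V_m=K\sigma^m$ and $\adeg V_m=m\adeg V_1$, so the assertion is clear. Assume that $\kappa\geq1$.

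By flattening \cite{RG}, resolution of the base and normalization, we may assume that there is a surjective morphism $f:X\to Z$ with equidimensional fibres, where $Z$ is a smooth projective model of $F$. Each prime divisor of $X$ then maps onto $Z$ or onto a prime divisor of $Z$. Put $D_0=\zeros(\sigma)$. Its components dominating $Z$ have positive coefficients, because some $V_m$ is non-zero. Define a $\QQ$-divisor $D=\sum d_\Gamma\Gamma$ on $Z$ by
\[
d_\Gamma=\min_{\Gamma'}\frac{\ord_{\Gamma'}(D_0)}{\ord_{\Gamma'}(f^*\Gamma)},
\]
where $\Gamma'$ runs through the components of $f^*\Gamma$. Then $f^*D\leq D_0$, and $\phi\mapsto f^*(\phi)\sigma^m$ is a bijection
\begin{equation}\label{eq:iitaka}
H^0(Z,\lfloor mD\rfloor)\longrightarrow V_m .
\end{equation}
In particular $D$ is big.

Choose $q\geq1$ such that $M=qD$ is integral, and put $B_j=\lfloor jD\rfloor$ for $0\leq j<q$. Give $M$ and the $B_j$ adelic metrics. For $m=iq+j$, the source of \eqref{eq:iitaka} is $E_m=H^0(i\ov M+\ov B_j)$. The map \eqref{eq:iitaka} is the pull-back followed by multiplication by the canonical section of
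\[
i\,(qD_0-f^*M)+(jD_0-f^*B_j).
\]
Both divisors in parentheses are effective, so the map has norm $\leq e^{mg(\omega)}$. By \eqref{ct2},
\[
\tau_{(t+C)m}(V_m)\leq\tau_{tm}(E_m).
\]
Choose $i_0$ such that every $i_0M-B_j$ has a non-zero section. The ranks of $E_m$ and $H^0((i+i_0)\ov M)$ differ by $O(m^{\kappa-1})$. So Theorem~\ref{thm:est}\,(3) on $Z$ gives, for fixed $t\geq0$,
\[
\tau_{(t+C)m}(E_m)\leq\tau_{tm}\big(H^0((i+i_0)\ov M)\big)+O(m^\kappa\log m).
\]
The assertion now follows from Step~2 applied to $\ov M$ on $Z$. \qed

\section{Continuity of the $\chi$-volume over $\RR$}

Here we prove Theorem~\ref{thm:B}. As in \cite{MoExt}, the extension over $\RR$ is obtained from uniform continuity on rational points. We may assume that $X$ is smooth.

\subsection{The proof of (1)}
The question is local on $\mathcal B$. Each point of $\mathcal B$ is interior to a cone spanned by $r$ linearly independent vectors $e\in\mathcal B\cap\ZZ^r$ with $V(e)\neq0$. After a change of coordinates, we may therefore assume that each $L_i$ is big and has a non-zero section $u_i$. It suffices to work on a box $[R^{-1},R]^r$, and constants may depend on $R$.

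For $a\in\QQ_{>0}^r$, taking limits over sufficiently divisible $m$, we put
\[
v(a)=\lim\frac{h(ma)}{m^d},\qquad I_t(a)=\lim\frac{\adeg_{tm}V(ma)}{m^{d+1}},\qquad I(a)=\lim\frac{\adeg V(ma)}{m^{d+1}} .
\]
These are the integrals of $1$, $\max\{x,-t\}$ and $x$ against a measure $\lambda_a$, the last by Theorem~\ref{thm:A}. By Theorem~\ref{thm:est}\,(1), for bounded $a$ the support of $\lambda_a$ lies in $(-\infty,C]$ and $\int|x|\,d\lambda_a\leq C$.

\begin{Lemma}\label{lem:onesided}
Let $a\in[R^{-1},R]^r$, $b$ and $\theta\in(1,2]$ be rational, and assume that $a\leq b\leq\theta a$ in each coordinate. Then $I(b)\leq I(a)+C\sqrt{\theta-1}$.
\end{Lemma}

\begin{proof}
Apply Theorem~\ref{thm:est}\,(3) to $ma$ and $mb$, and let $m\to\infty$. By \eqref{ct1}, there is a constant $C_1$ such that, for $t\geq1$ and $s=t+C_1$,
\[
I_s(a)-I(a)\leq I_t(b)-I(b)+s\,(v(b)-v(a)).
\]
We rewrite this as
\begin{equation}\label{eq:three}
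I(b)-I(a)\leq\big(I_t(b)-I_s(b)\big)+\big(I_s(b)+s\,v(b)\big)-\big(I_s(a)+s\,v(a)\big).
\end{equation}
The first term is at most $C_1\lambda_b((-\infty,-t])\leq C/t$.

For the other two, put
\[
J_s(a)=I_s(a)+s\,v(a)=\lim m^{-d-1}\sup_{F\subseteq V(ma)}\big(\adeg F+sm\rk F\big).
\]
Multiplication by $u^{m(\theta a-b)}$ injects $V(mb)$ into $V(m\theta a)$ with norm $\leq e^{m(\theta-1)g}$. Hence $J_s(b)\leq J_{s'}(\theta a)$, where $s'=s+C(\theta-1)$. By homogeneity, and since $J$ increases with its index,
\[
J_s(b)\leq\theta^{d+1}J_{s'/\theta}(a)\leq\theta^{d+1}\big(J_s(a)+C(\theta-1)v(a)\big).
\]
As $0\leq J_s(a)\leq(C+s)v(a)$, we get $J_s(b)-J_s(a)\leq Ct(\theta-1)$. Thus the right side of \eqref{eq:three} is at most $C/t+Ct(\theta-1)$, and we take $t=(\theta-1)^{-1/2}$.
\end{proof}

Let $a$ and $a'$ be distinct rational points of the box, with $\eta=|a-a'|$ small, and put $\theta=1+R\eta$. Then $a\leq\theta a'\leq\theta^2a$, so Lemma~\ref{lem:onesided} gives
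\[
\theta^{d+1}I(a')\leq I(a)+C\sqrt\eta .
\]
The function $I$ is bounded on the box, and the roles of $a$ and $a'$ can be exchanged. Therefore $|I(a)-I(a')|\leq C|a-a'|^{1/2}$. Since $\cvol(a\cdot\ov L)=(d+1)!\,I(a)$, this proves (1).

\subsection{The proof of (2)}
The Hilbert--Samuel formula of \cite{CMHS} states that $\cvol(\ov M)=(\ov M^{d+1})$ if $M$ is ample and its metrics are semipositive. It applies to $n\ov L+\ov A$, so
\[
\cvol\big(\ov L+\tfrac1n\ov A\big)=\big((\ov L+\tfrac1n\ov A)^{d+1}\big).
\]
As $n\to\infty$, the left side tends to $\cvol(\ov L)$ by (1), and the right side tends to $(\ov L^{d+1})$ by multilinearity. \qed

\section{Unbounded slopes and the boundary of the big cone}

It remains to prove Theorem~\ref{thm:C}. Let $K$ be a number field, $E$ an elliptic curve over $K$ with origin $o$, and $x\in E(K)$ a point of infinite order. Put $A=\OO(o)$ and $P=\OO(x-o)$. We give them the adelic metrics coming from a regular model of $E$ and from smooth hermitian metrics, with $\ov A$ semipositive. Let $\hat h$ be the N\'eron--Tate height attached to $A$, and put $\gamma=\hat h(x)>0$. The space $H^0(E,mP+jA)$ has dimension $j$ for $m\geq1$ and $j\geq0$.

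\begin{Lemma}\label{lem:NT}
For $1\leq j\leq m$, we have $\adeg H^0(m\ov P+j\ov A)\leq-\gamma m^2+Cjm$.
\end{Lemma}

\begin{proof}
Let $s$ be a non-zero section, with zeros $x_1,\ldots,x_j\in E(\ov K)$. Their sum is $[m]x$, so $\sum\hat h(x_i)\geq\gamma m^2/j$ by the Cauchy--Schwarz inequality. Computing a normalized intersection number with the section $s$, we get
\[
\big((m\ov P+j\ov A)\cdot\ov A\big)=\sum_ih_{\ov A}(x_i)-\int_\Omega\Big(\int\log|s|_\omega\,c_1(\ov A)_\omega\Big)d\nu .
\]
Here each $c_1(\ov A)_\omega$ is a probability measure, the left side is $O(m)$, and $h_{\ov A}=\hat h+O(1)$. Therefore
\[
-\int\log\|s\|_\omega\,d\nu\leq-\gamma m^2/j+Cm .
\]
By Minkowski's first theorem, the left side is at least $j^{-1}\adeg H^0(m\ov P+j\ov A)-C\log(2j)$ for some $s$.
\end{proof}

Taking $j=\epsilon m$ with $\epsilon\in(0,1]$ rational gives $\cvol(\ov P+\epsilon\ov A)\leq-2\gamma+2C\epsilon$. On the other hand, $\cvol(\ov P)=0$, because no positive multiple of $P$ has a non-zero section. This proves (2).

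For (1), let $\pi:X=\PP(P\oplus(P+A))\to E$ and $L=\OO(1)$. Then $L$ is nef and $(L^2)=1$. Let $z_0$ and $z_1$ be the tautological sections of $L-\pi^*P$ and $L-\pi^*(P+A)$, and metrize $L$ so that $\max\{|z_0|,|z_1|\}=1$. Each $s\in V_m=H^0(m\ov L)$ can be written uniquely as
\[
s=\sum_{j=1}^ms_j\,z_0^{m-j}z_1^j,\qquad s_j\in H^0(E,mP+jA),
\]
and $\|s_j\|_\omega\leq\|s\|_\omega$ by Cauchy's inequality. The map $s\mapsto s_1$ defines a quotient of rank one. By (b) and Lemma~\ref{lem:NT},
\[
\mumin(V_m)\leq-\gamma m^2+Cm .
\]

More generally, for $J\leq m$ the map $s\mapsto(s_1,\ldots,s_J)$ defines a quotient of rank at most $J^2$. By (a), (b) and Lemma~\ref{lem:NT}, its degree is at most $-\gamma Jm^2+CJ^2m+O(m^2\log m)$. Hence
\[
\tau_{tm}(V_m)\geq\gamma Jm^2-(C+t)J^2m-O(m^2\log m).
\]
For large $t$ we may take $J=\lfloor\gamma m/(2C+2t)\rfloor$. By Theorem~\ref{thm:A}, \eqref{ct1} and \eqref{ct3},
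\[
\int_{\Delta(L)}\max\{-G_{\ov L}-t,0\}=\lim_{m\to\infty}\frac{\tau_{tm}(V_m)}{m^3}\geq\frac{\gamma^2}{4(C+t)} .
\]
Integrating over $t$ shows that $\int G_{\ov L}^2=\infty$. \qed

\end{document}
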